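\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\hY}{\hat Y}
\newcommand{\hZ}{\hat Z}
\newcommand{\hG}{\hat G}
\newcommand{\hM}{\hat M}
\newcommand{\tY}{\tilde Y}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
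\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\Mas}{Mas}
\newcommand{\mm}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Nab}[1]{\N(#1,[a,b])}
\newcommand{\Masab}[2]{\Mas(#1,#2,[a,b])}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Oscillation numbers without the Fredholm condition]{Oscillation numbers and Maslov index for Lagrangian paths in Hilbert space without the Fredholm condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theory of oscillation numbers (Elyseeva, \v{S}epitka, and \v{S}imon Hilscher, 2023) from $\Rbb^{2n}$ to continuous Lagrangian paths in a Hilbert space, with no Fredholm condition. Our assumption is that one quadratic form has finite negative index along the path. This is necessary and sufficient for the oscillation number to be defined through comparative indices. We express this number by Lidskii angles, show that it extends the Maslov index of Fredholm pairs, and prove Sturmian comparison and separation theorems. For linear Hamiltonian systems with operator coefficients we obtain a Morse index theorem under the Legendre condition alone. Three examples show the optimality of the assumptions.
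\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $H$ be a complex Hilbert space of any dimension and let $[a,b]$ be a compact interval. Real spaces are included through complexification. All operators below are bounded, and continuity refers to the operator norm. By a \emph{Lagrangian plane} we mean an operator $Y:H\to H\oplus H$ such that
\begin{equation}\label{E:plane}
 Y=\mm{X\\U},\qquad X^*U=U^*X,\qquad U\pm iX\text{ are invertible}.
\end{equation}
A continuous function on $[a,b]$ with such values is a \emph{continuous Lagrangian path}. We also write $Y=(X;U)$, and we put $E:=(0;I)$ and $\J:=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The basic examples are the conjoined bases of the linear Hamiltonian system
\begin{equation}\label{H}
 x'=A(t)x+B(t)u,\qquad u'=C(t)x-A^*(t)u,\qquad t\in[a,b],\tag{H}
\end{equation}
with piecewise continuous operator coefficients, $B=B^*$ and $C=C^*$.

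For paths in $\Rbb^{2n}$, Elyseeva, \v{S}epitka, and \v{S}imon Hilscher \cite{ESS} defined the oscillation number $\Nab{Y}$ by means of the comparative index $\mu$ from \cite{E09}. Their main result \cite[Theorem~3.8]{ESS} is the formula
\begin{equation}\label{E:Lidskii}
 \Nab{Y}=\sum_j\big(q_j(b)-q_j(a)\big),\qquad q_j(t):=\Big\lfloor\frac{\varphi_j(t)}{2\pi}\Big\rfloor,
\end{equation}
where $\varphi_1,\dots,\varphi_n$ are the continuous Lidskii angles of $Y$. From it they deduced that oscillation numbers are Maslov indices, and that
\begin{equation}\label{E:compare}
 \Nab{Y}-\Nab{\hY}=\mu(Y(t),\hY(t))\big|_a^b+\Nab{\hZ^{-1}Y},
\end{equation}
where $\hZ$ is a continuous symplectic matrix with $\hZ E=\hY$. Here $f(t)|_a^b:=f(b)-f(a)$.

Closely related formulas for the H\"ormander and Duistermaat indices appear in \cite{ZWZ,ESS2,BCLS1,BCLS2}. All of them are finite-dimensional, as are the boundary spaces in the recent work \cite{HPW}. In infinite dimension the Maslov index of \cite{BF} and its Banach space version in \cite{BZ} are defined for Fredholm pairs. Fredholm conditions also underlie the H\"ormander index in these papers and the triple index in \cite{KL}. The difficulty of defining a Kashiwara index in infinite dimension is pointed out in \cite{FO}.

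For oscillation theory the Fredholm condition, which here means that $X(t)$ is a Fredholm operator, is too restrictive. If $\dim H=\infty$, it fails for the principal solution $Y_a$ of \eqref{H}, given by $Y_a(a)=E$. If in addition $B(t)$ is compact for all $t$, then it fails for $Y_a$ at every point of $[a,b]$.

Our aim is to remove both the finite dimension and the Fredholm condition. We call a continuous Lagrangian path $Y$ \emph{admissible} if there is $\la\in\Rbb$ such that
\begin{equation}\label{S}
 \ind\big(X^*(t)U(t)+\la X^*(t)X(t)\big)<\infty\qquad\text{for all }t\in[a,b],\tag{S}
\end{equation}
where $\ind$ is the negative index. No bound uniform in $t$ is required. Condition \eqref{S} holds for all paths in finite dimension and for all Fredholm paths. It also allows $X(t)$ to be compact, to have nonclosed range, or to have a kernel of infinite dimension.

Our main result (Theorem~\ref{T:main}) says that comparative indices define an oscillation number of $Y$ if and only if \eqref{S} holds, and that \eqref{E:Lidskii} is then valid. This number extends the Maslov index of \cite{BF} (Theorem~\ref{T:Maslov}). Under the Legendre condition $B(t)\geq0$, the path $Y_a$ is admissible exactly when a penalized Morse index is finite, and then the two numbers agree (Theorem~\ref{T:Morse}). We prove \eqref{E:compare} whenever its three oscillation numbers exist and the comparative index is finite at a single point (Theorem~\ref{T:compare}). This yields separation and distribution theorems (Theorems~\ref{T:separ} and~\ref{T:distrib}). Finally, \eqref{E:Lidskii} and \eqref{E:compare} persist if the finiteness in \eqref{S} is required only at the endpoints and a gap in the essential spectrum is kept in between (Theorem~\ref{T:weak}). To our knowledge these results are new for non-Fredholm paths, and \eqref{E:compare} is new for Fredholm paths in infinite dimension as well.

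Several ingredients come from earlier work. Our definition of $\mu$ is modelled on the expression of the Duistermaat index through Robin maps in \cite{BCLS1,BCLS2}. The inertia identity behind Lemma~\ref{L:Schur}(iii), and its derivation from the Haynsworth formula, are given for matrices in \cite{BCLS2}; see \cite{BHSW} for related results on self-adjoint relations. The small rotation in Section~\ref{S:Maslov} is a standard endpoint convention, see \cite{DK}. Eigenvalues escaping to $-\infty$ and eigenphases accumulating from one side were used for particular boundary value problems in \cite{Fr,EP}. Our construction of Lidskii angles uses a counting function in the spirit of \cite{Pu}.

Section~\ref{S:Comp} introduces the comparative index in Hilbert space, and Section~\ref{S:Osc} contains the main theorem. Section~\ref{S:Maslov} deals with the Maslov and Morse indices, and Section~\ref{S:Sturm} with the comparison theorems. The examples are in Section~\ref{S:Examples}, and closing comments in Section~\ref{S:Concl}. Numbered results of \cite{ESS} are quoted from its arXiv version.

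\section{Comparative index and semibounded planes}\label{S:Comp}

In this section we define the comparative index without pseudoinverses, which are unbounded in our setting. For a self-adjoint operator $T$, the number $\ind T\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions of the subspaces on which $T$ is negative definite. It equals the rank of the spectral projection of $T$ for $(-\infty,0)$. We have
\[
 \ind(S^*TS)\leq\ind T,\qquad \ind(T+T')\leq\ind T+\ind T',
\]
with equality in the first relation if $S$ is invertible. The index is additive on orthogonal sums and lower semicontinuous in norm. It is constant along a continuous path of invertible operators. If $T_{11}$ is invertible, a congruence gives the Haynsworth formula
\begin{equation}\label{E:Hay}
 \ind\mm{T_{11}&T_{21}^*\\T_{21}&T_{22}}=\ind T_{11}+\ind\big(T_{22}-T_{21}T_{11}^{-1}T_{21}^*\big),
\end{equation}
and similarly if $T_{22}$ is invertible. Infinite values are allowed in \eqref{E:Hay}.

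Condition \eqref{E:plane} means that $Y$ is injective and $\J\Ran Y=(\Ran Y)^\perp$. Hence \emph{symplectic} operators, i.e., invertible $S$ with $S^*\J S=\J$, map Lagrangian planes to Lagrangian planes. With a plane $Y$ we associate the unitary operators
\[
 W_Y:=(U+iX)(U-iX)^{-1},\qquad Z_Y:=\mm{\J YK_Y&YK_Y},\quad K_Y:=(Y^*Y)^{-1/2}.
\]
The operator $Z_Y$ is symplectic and commutes with $\J$. Every unitary $W$ equals $W_Y$ for the plane
\begin{equation}\label{E:frame}
 X=(W-I)/(2i),\qquad U=(W+I)/2,
\end{equation}
and every plane takes this form after multiplication by $(U-iX)^{-1}$ from the right.

Let $\La$ be a self-adjoint operator on $H$, for instance a real number. We call $\La$ \emph{regular} for $Y$ if $U+\La X$ is invertible, and we define
\[
 \nu_\La(Y):=\ind\big(X^*(U+\La X)\big),\qquad G_\La(Y):=X(U+\La X)^{-1},
\]
the latter for regular $\La$ only. These objects and $W_Y$ do not change if $Y$ is multiplied from the right by an invertible operator. For regular $\La$ the operator $G=G_\La(Y)$ is self-adjoint, and
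\begin{equation}\label{E:chart}
 Y(U+\La X)^{-1}=(G;\,I-\La G),\qquad\nu_\La(Y)=\ind G.
\end{equation}

Let $\delta\in(0,2\pi)$, $\la=\cot(\delta/2)$, and $\A_\delta:=\{e^{i\theta}:-\delta<\theta<0\}$. For the plane \eqref{E:frame}, the operators $X$ and $U+\la X$ are the functions
\[
 e^{i\varphi/2}\sin\tfrac{\varphi}{2}\qquad\text{and}\qquad e^{i\varphi/2}\sin\tfrac{\varphi+\delta}{2}\big/\sin\tfrac{\delta}{2}
\]
of $W=e^{i\varphi}$. The spectral theorem therefore gives
\begin{gather}
 \nu_\la(Y)=\text{rank of the spectral projection of $W_Y$ for }\A_\delta,\label{E:nu}\\
 \la\text{ is regular for }Y\iff e^{-i\delta}\notin\sigma(W_Y),\label{E:reg}\\
 G_\la(Y)=g(W_Y),\qquad g(e^{i\varphi})=\sin^2\tfrac{\delta}{2}\,\big(\la-\cot\tfrac{\varphi+\delta}{2}\big).\label{E:G}
\end{gather}

We call $Y$ \emph{semibounded} if $\nu_\la(Y)<\infty$ for some $\la\in\Rbb$. Then $\sigma(W_Y)\cap\A_\delta$ is finite. Hence all large $\kappa\in\Rbb$ are regular and satisfy $\nu_\kappa(Y)=0$, i.e., $G_\kappa(Y)\geq0$. In other words, the self-adjoint relation $Q=UX^{-1}$ is bounded below, and $G_\kappa(Y)=(Q+\kappa)^{-1}$.

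\begin{Lemma}\label{L:Schur}
Let $\La'$ be regular for $Y$, and let $\La$ be self-adjoint with $D:=\La'-\La$ positive and invertible. Put $M:=D^{-1}-G_{\La'}(Y)$.
\begin{itemize}
\item[(i)] We have $\nu_\La(Y)=\nu_{\La'}(Y)+\ind M$.
\item[(ii)] The operator $\La$ is regular for $Y$ if and only if $M$ is invertible, and then $G_\La(Y)=D^{-1}M^{-1}D^{-1}-D^{-1}$.
\item[(iii)] If $\La$ and $\La'$ are regular for both $Y$ and $\hY$, and $\hM:=D^{-1}-G_{\La'}(\hY)$, then
\[
 \ind\big(G_{\La'}(Y)-G_{\La'}(\hY)\big)+\ind M=\ind\big(G_\La(Y)-G_\La(\hY)\big)+\ind\hM.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{E:chart} we may assume that $X=G:=G_{\La'}(Y)$ and $U=I-\La'G$. Then $U+\La X=I-DG=DM$, which gives (ii).

By \eqref{E:Hay}, the operator $\left(\begin{smallmatrix}G&G\\G&D^{-1}\end{smallmatrix}\right)$ has index $\ind(G-GDG)=\nu_\La(Y)$. Its quadratic form at $(y;z)$ is $\ip{G(y+z)}{y+z}+\ip{Mz}{z}$. So its index is also $\ind G+\ind M$, which proves (i).

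Applying \eqref{E:Hay} in both ways to $\left(\begin{smallmatrix}\hM&I\\I&M^{-1}\end{smallmatrix}\right)$, we get
\[
 \ind(\hM-M)+\ind M=\ind(M^{-1}-\hM^{-1})+\ind\hM.
\]
In view of (ii), this is (iii).
\end{proof}

\begin{Definition}[Comparative index]\label{D:mu}
For semibounded planes $Y$ and $\hY$ we put
\[
 \mu(Y,\hY):=\ind\big(G_\kappa(Y)-G_\kappa(\hY)\big),
\]
where $\kappa\in\Rbb$ is regular for both planes and $\nu_\kappa(Y)=\nu_\kappa(\hY)=0$. If $Y$ is semibounded and $\hY$ is not, we put $\mu(Y,\hY):=\infty$.
\end{Definition}

The value does not depend on $\kappa$. Indeed, for two such numbers Lemma~\ref{L:Schur}(i) gives $\ind M=\ind\hM=0$, and then part (iii) applies.

\begin{Proposition}\label{P:mu}
Let $Y$ and $\hY$ be semibounded and let $\La$ be self-adjoint. Then
\begin{equation}\label{E:ineq}
 \nu_\La(\hY)\leq\nu_\La(Y)+\mu(Y,\hY).
\end{equation}
If $\La$ is regular for both planes, then
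\begin{equation}\label{E:key}
 \mu(Y,\hY)+\nu_\La(Y)=\ind\big(G_\La(Y)-G_\La(\hY)\big)+\nu_\La(\hY).
\end{equation}
Moreover, for every Lagrangian plane $Y$, semibounded or not,
\begin{equation}\label{E:graph}
 \mu\big((I;-\La),Y\big)=\nu_\La(Y).
\end{equation}
\end{Proposition}

\begin{proof}
We use Lemma~\ref{L:Schur} with a large number $\La'=\kappa>\|\La\|$. Then $\ind M=\nu_\La(Y)$, $\ind\hM=\nu_\La(\hY)$, and $\ind(\hM-M)=\mu(Y,\hY)$. So \eqref{E:ineq} follows from the subadditivity of the index, and \eqref{E:key} is part (iii) of the lemma.

Since $G_\kappa((I;-\La))=D^{-1}$, the left side of \eqref{E:graph} equals $\ind M=\nu_\La(Y)$ for semibounded $Y$. For other $Y$ both sides are infinite, because $\nu_\La(Y)\geq\nu_{\|\La\|}(Y)$.
\end{proof}

\begin{Proposition}\label{P:finite}
For real planes in $\Rbb^{2n}$, the number $\mu(Y,\hY)$ is the comparative index of \cite{E09}.
\end{Proposition}

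\begin{proof}
The index of \cite{E09} is $\rank\M+\ind\mathcal P$, where
\[
 \M=(I-X^\dagger X)\,Y^T\!\J\hY,\quad V=I-\M^\dagger\M,\quad \mathcal P=V(Y^T\!\J\hY)^TX^\dagger\hat XV.
\]
It does not change under invertible right factors, or when both planes are multiplied by one lower block triangular symplectic matrix \cite[Section~2]{ESS}. So we may take $Y=(G;I)$ and $\hY=(\hG;I)$, where $G=G_\kappa(Y)\geq0$ and $\hG=G_\kappa(\hY)\geq0$. Then $\M=-(I-G^\dagger G)\hG$ and $\mathcal P=VSV$ with $S:=\hG-\hG G^\dagger\hG$.

Consider the quadratic form
\[
 \ip{Gy}{y}+2\ip{\hG z}{y}+\ip{\hG z}{z}=\ip{(G-\hG)y}{y}+\ip{\hG(y+z)}{y+z},
\]
whose index is $\ind(G-\hG)$. Write $y=y_1+y_0$ with $y_1\in\Ran G$ and $y_0\in\Ker G$. Completing the square in $y_1$ splits off a positive form and leaves $-2\ip{\M z}{y_0}+\ip{Sz}{z}$. The matrix $\M$ is injective on $\Ker V$, so a shift of $y_0$ absorbs all terms of $\ip{Sz}{z}$ that contain $(I-V)z$. What remains is the direct sum of $VSV$ and a form of index $\rank\M$. Thus $\ind(G-\hG)=\rank\M+\ind\mathcal P$.
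\end{proof}

\section{Oscillation numbers for Lagrangian paths}\label{S:Osc}

In this section $Y$ is a continuous Lagrangian path on $[a,b]$. A \emph{reference system} for $Y$ consists of a partition $a=t_0<\dots<t_p=b$ and of continuous paths $Y_k=(I;-\La_k)$, $\La_k=\La_k^*$, on the intervals $[t_k,t_{k+1}]$, such that on these intervals
\begin{equation}\label{E:ref}
 Y_k^*(t)\J Y(t)\text{ is invertible},\qquad\mu(Y_k(t),Y(t))<\infty.
\end{equation}
Up to right factors, the paths $(I;-\La_k)$ are all the continuous paths transversal to $E$. By \eqref{E:graph}, condition \eqref{E:ref} says that $\La_k(t)$ is regular for $Y(t)$ and $\nu_{\La_k(t)}(Y(t))<\infty$.

\begin{Definition}[Oscillation number]\label{D:N}
Given a reference system for $Y$, we put
\begin{equation}\label{E:N}
 \Nab{Y}:=\sum_{k=0}^{p-1}\mu(Y_k(t),Y(t))\Big|_{t_{k+1}}^{t_k}
 =-\sum_{k=0}^{p-1}\nu_{\La_k(t)}(Y(t))\Big|_{t_k}^{t_{k+1}}.
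\end{equation}
\end{Definition}

In \cite{ESS} the sum of $\mu(Y(t),Y_k(t))|_{t_k}^{t_{k+1}}$ is used instead. In $\Rbb^{2n}$ the two sums are equal, since $\mu(Y,Y_k)+\mu(Y_k,Y)=n$ for transversal planes. The order of the arguments matters in infinite dimension. For example, $\mu(E,Y_k)=\infty$ while $\mu(Y_k,E)=0$.

We call $\delta\in(0,2\pi)$ a \emph{window} for $Y$ if \eqref{S} holds with $\la=\cot(\delta/2)$. By \eqref{E:nu}, the spectrum of each $W_{Y(t)}$ in $\A_\delta$ then consists of finitely many eigenvalues of finite multiplicity. The point $1$ may belong to the essential spectrum.

\begin{Definition}[Lidskii angles]\label{D:angles}
A countable family of continuous functions $\varphi_j:[a,b]\to\Rbb$ is a \emph{system of Lidskii angles} of $Y$ for the window $\delta$ if
\[
 \#\{j:\varphi_j(t)\in\theta+2\pi\Zbb\}=\dim\Ker\big(W_{Y(t)}-e^{i\theta}\big),\qquad t\in[a,b],\ \theta\in(-\delta,0).
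\]
\end{Definition}

In $\Rbb^{2n}$ the $n$ angles used in \cite{ESS} form such a system for every $\delta$, because they are continuous arguments of the eigenvalues of a matrix similar to $W_{Y(t)}$. Hence the theorem below contains formula \eqref{E:Lidskii} of \cite{ESS}.

\begin{Lemma}\label{L:const}
Let $Y(t)$, $\La(t)$, $\La'(t)$ be continuous on an interval. Suppose that $\La(t)$ and $\La'(t)$ are regular for $Y(t)$ and that $\nu_{\La'(t)}(Y(t))<\infty$ for all $t$. Then $\nu_{\La(t)}(Y(t))-\nu_{\La'(t)}(Y(t))$ is constant, with value in $\Zbb\cup\{\infty\}$.
\end{Lemma}

\begin{proof}
Fix a point $\tau$. The plane $Y(\tau)$ is semibounded, so there is a number $\kappa$, larger than $\|\La(\tau)\|$ and $\|\La'(\tau)\|$, which is regular for $Y(\tau)$. These properties persist for $t$ near $\tau$. There Lemma~\ref{L:Schur} gives
\[
 \nu_\La(Y)=\nu_\kappa(Y)+\ind M,\qquad\nu_{\La'}(Y)=\nu_\kappa(Y)+\ind M',
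\]
with continuous invertible $M(t)$ and $M'(t)$. The terms of the second equality are finite. Thus the difference equals $\ind M-\ind M'$, which is locally constant.
\end{proof}

\begin{Theorem}\label{T:main}
Let $Y$ be a continuous Lagrangian path on $[a,b]$.
\begin{itemize}
\item[(i)] The path $Y$ has a reference system if and only if it is admissible. The number \eqref{E:N} does not depend on the reference system.
\item[(ii)] For every window, $Y$ has a system of Lidskii angles. For every such system, only finitely many of the numbers $q_j(b)-q_j(a)$ are nonzero, and \eqref{E:Lidskii} holds.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) If a reference system exists, then \eqref{S} holds for any $\la$ that exceeds all the norms $\|\La_k(t)\|$.

Conversely, let $\delta$ be a window. For each $\tau\in[a,b]$ there is $\delta'\in(0,\delta)$ with $e^{-i\delta'}\notin\sigma(W_{Y(\tau)})$, and this remains true near $\tau$. By compactness and \eqref{E:reg} we obtain a reference system with constant values
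\begin{equation}\label{E:scalar}
 \La_k(t)\equiv\la_k=\cot(\delta_k/2),\qquad0<\delta_k<\delta.
\end{equation}

Refining the partition does not change \eqref{E:N}. On a common partition, two reference systems give the same summands by Lemma~\ref{L:const}. This proves (i). It also shows that $\N$ is additive with respect to the interval.

(ii) Let $(\varphi_j)$ be any system of Lidskii angles for $\delta$, and choose a reference system \eqref{E:scalar}. On $[t_k,t_{k+1}]$ no $\varphi_j$ meets $-\delta_k+2\pi\Zbb$. So $\lfloor(\varphi_j(t)+\delta_k)/2\pi\rfloor$ is constant there. The number
\[
 \chi_{jk}(t):=\Big\lfloor\frac{\varphi_j(t)+\delta_k}{2\pi}\Big\rfloor-q_j(t)
\]
equals $1$ if $\varphi_j(t)\in[-\delta_k,0)+2\pi\Zbb$, and $0$ otherwise. Hence $\sum_j\chi_{jk}(t)=\nu_{\la_k}(Y(t))<\infty$ by \eqref{E:nu}. It follows that
\[
 \sum_jq_j(t)\big|_{t_k}^{t_{k+1}}=-\sum_j\chi_{jk}(t)\big|_{t_k}^{t_{k+1}}=-\nu_{\la_k}(Y(t))\big|_{t_k}^{t_{k+1}},
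\]
with finitely many nonzero terms. Summation over $k$ gives \eqref{E:Lidskii}.

It remains to construct a system of angles. For $\theta\in(-\delta,0)$ let $n(t,\theta)$ be the number of eigenvalues of $W_{Y(t)}$ with argument in $[\theta,0)$, counted with multiplicity. Put
\[
 r(t,\theta):=\N(Y,[a,t])+n(t,\theta).
\]
In the variable $\theta$ this is a nonincreasing, left-continuous step function. It drops by $\dim\Ker(W_{Y(t)}-e^{i\theta})$ at $\theta$. If $e^{i\theta}\notin\sigma(W_{Y(\tau)})$, then the constant $\cot(-\theta/2)$ defines a reference path near $\tau$. By \eqref{E:N} and \eqref{E:nu}, the function $r(\cdot,\theta)$ is then constant near $\tau$. Define
\[
 \varphi_j(t):=\sup\big(\{-\delta\}\cup\{\theta\in(-\delta,0):r(t,\theta)\geq j\}\big)\in[-\delta,0],\qquad j\in\Zbb.
\]
For $\theta\in(-\delta,0)$ we have $\varphi_j(t)\geq\theta$ if and only if $r(t,\theta)\geq j$. So the number of indices $j$ with $\varphi_j(t)=\theta$ equals the drop of $r(t,\cdot)$ at $\theta$, as required. Moreover, for given $\tau$ and all but finitely many $\theta$, the inequality $\varphi_j(t)\geq\theta$ either holds for all $t$ near $\tau$ or fails for all $t$ near $\tau$. Hence $\varphi_j$ is continuous at $\tau$.
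\end{proof}

\begin{Theorem}\label{T:invar}
{\rm(i)} Let $L(t)$ be a continuous symplectic operator with $\Ran L(t)E=\Ran E$, and let $\Theta(t)$ be continuous and invertible on $H$. Then $LY\Theta$ is admissible if and only if $Y$ is, and $\Nab{LY\Theta}=\Nab{Y}$.

{\rm(ii)} Let $Y(s,t)$ be a continuous family of planes on $[0,1]\times[a,b]$ satisfying \eqref{S} with one $\la$. If $Y(s,a)$ and $Y(s,b)$ do not depend on $s$, then neither does $\Nab{Y(s,\cdot)}$.
\end{Theorem}

\begin{proof}
(i) Right factors do not affect $\nu_\La$ or regularity, so let $\Theta=I$. The assumptions on $L$ give
\[
 L=\mm{P&0\\P^{*-1}\Sigma&P^{*-1}},\qquad P\text{ invertible},\quad\Sigma=\Sigma^*.
\]
Write $LY=(\tilde X;\tilde U)$. If $\La=\Sigma+P^*\tilde\La P$, then $\tilde X=PX$ and $\tilde U+\tilde\La\tilde X=P^{*-1}(U+\La X)$. Thus $\tilde\La$ is regular for $LY$ exactly when $\La$ is regular for $Y$, and $\nu_{\tilde\La}(LY)=\nu_\La(Y)$. The reference systems of the two paths correspond to each other and give the same sum.

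(ii) A reference system \eqref{E:scalar} for $Y(s_0,\cdot)$ serves for all $s$ near $s_0$. The sum \eqref{E:N} consists of two terms at $a$ and $b$, which do not depend on $s$, and of the differences $\nu_{\la_k}(Y(s,t_k))-\nu_{\la_{k-1}}(Y(s,t_k))$. These are constant near $s_0$ by Lemma~\ref{L:const}.
\end{proof}

We say that a continuous symplectic operator $Z(t)$ is \emph{associated} with $Y$ if $\Ran Z(t)E=\Ran Y(t)$ on $[a,b]$. One example is $Z_{Y(t)}$. By Theorem~\ref{T:invar}(i), the admissibility and the oscillation number of $Z^{-1}\hY$ do not depend on the choice of such $Z$.

\begin{Remark}\label{R:dual}
The reflection $Y^\flat:=(X;-U)$ replaces $W_Y$ by $W_Y^{-1}$. Put $\N^*(Y,[a,b]):=-\Nab{Y^\flat}$ and $\mu^*(Y,\hY):=\mu(Y^\flat,\hY^\flat)$. In $\Rbb^{2n}$ these are the dual oscillation number and the dual comparative index of \cite{ESS}. Each of our results thus has a dual version, in which $q_j$ is replaced by $\lceil\varphi_j/2\pi\rceil-1$.
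\end{Remark}

\section{Oscillation numbers, Maslov index, and Morse index}\label{S:Maslov}

We first recall the Maslov index of \cite{BF}, with the conventions of \cite[Section~4]{ESS}. Two continuous paths $Y$ and $\hY$ form a \emph{Fredholm pair} if $\Omega(t)-I$ is a Fredholm operator for all $t$, where $\Omega(t):=W_{Y(t)}^{-1}W_{\hY(t)}$. In this case there are a partition and numbers $\eta_k\in(0,\pi)$ with the following property. On $[t_k,t_{k+1}]$ the points $e^{\pm i\eta_k}$ are not in $\sigma(\Omega(t))$, and the spectral projection of $\Omega(t)$ for the arguments in $(-\eta_k,\eta_k)$ has constant finite rank. Let $\ell_k(t)$ be the number of eigenvalues with argument in $[0,\eta_k)$. Then
\[
 \Masab{Y}{\hY}:=\sum_k\ell_k(t)\big|_{t_k}^{t_{k+1}}.
\]

We also use the rotation $R_\eps:=\exp(\eps\J/2)$. It commutes with every $Z_Y$, and
\[
 W_{R_\eps Y}=e^{i\eps}W_Y,\qquad Z_{R_\eps Y}=R_\eps Z_Y.
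\]
Let $\delta$ be a window for $Y$ and let $0<\eps<\delta$. If $(\varphi_j)$ is a system of Lidskii angles of $Y$, then $(\varphi_j+\eps)$ is one of $R_\eps Y$ for the window $\delta-\eps$. With $n(t,\theta)$ as in the proof of Theorem~\ref{T:main}, formula \eqref{E:Lidskii} gives
\begin{equation}\label{E:rot}
 \Nab{R_\eps Y}-\Nab{Y}=n(b,-\eps)-n(a,-\eps).
\end{equation}
The right side vanishes for small $\eps$.

\begin{Theorem}\label{T:Maslov}
Let $Y$ and $\hY$ be continuous Lagrangian paths and let $Z$ be associated with $Y$.
\begin{itemize}
\item[(i)] If $(Y,\hY)$ is a Fredholm pair, then $Z^{-1}\hY$ is admissible and
\begin{equation}\label{E:Maslov}
 \Masab{Y}{\hY}=\Nab{Z^{-1}\hY}.
\end{equation}
\item[(ii)] If $Z^{-1}\hY$ is admissible, then for all small $\eps>0$ the pair $(Y,R_\eps\hY)$ is Fredholm and $\Masab{Y}{R_\eps\hY}=\Nab{Z^{-1}\hY}$.
\end{itemize}
\end{Theorem}

\begin{proof}
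We may take $Z=Z_Y$. Put $\tY:=Z_Y^{-1}\hY$. The operator $Z_Y$ acts on the combinations $u\pm ix$ of the components of $(x;u)$ as the unitary operator $S_\pm:=(U\pm iX)K_Y$. Since $W_Y=S_+S_-^{-1}$, we get
\[
 W_{\tY}=S_+^{-1}W_{\hY}S_-=S_-^{-1}\Omega S_-.
\]

In case (i), put $\la_k:=\cot(\eta_k/2)$. By \eqref{E:nu} and \eqref{E:reg}, $\la_k$ is regular for $\tY(t)$ on $[t_k,t_{k+1}]$, and $\ell_k(t)+\nu_{\la_k}(\tY(t))$ is finite and constant there. So the numbers $\la_k$ give a reference system, and \eqref{E:N} becomes \eqref{E:Maslov}.

In case (ii), let $\delta$ be a window for $\tY$ and let $0<\eps<\delta$. Then $e^{-i\eps}$ is not in the essential spectrum of $\Omega(t)$, so $(Y,R_\eps\hY)$ is a Fredholm pair. By (i) its Maslov index is $\Nab{R_\eps\tY}$, and \eqref{E:rot} finishes the proof.
\end{proof}

From now on we use \eqref{E:Maslov} as the definition of the Maslov index whenever $Z^{-1}\hY$ is admissible. In particular, $\Nab{Y}=\Masab{E}{Y}$ for every admissible path.

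The next theorem shows that \eqref{S} is the natural condition for system \eqref{H}. Assume that $B(t)\geq0$. For $v\in L^2([a,b],H)$ let $x_v$ solve $x'=Ax+B^{1/2}v$, $x(a)=0$. Let $F_\la(t)$ be the self-adjoint operator on $L^2([a,b],H)$ with the quadratic form
\[
 \ip{F_\la(t)v}{v}=\int_a^b\|v\|^2\,ds+\int_a^t\ip{Cx_v}{x_v}\,ds+\la\|x_v(t)\|^2.
\]
For $t=b$ this is the quadratic functional of \eqref{H}, with a penalty in place of the condition $x(b)=0$. For the finite-dimensional theory of this functional without controllability see \cite{Kr}. For the oscillation theory of differential equations with operator coefficients see \cite{RK}.

\begin{Theorem}[Morse index theorem]\label{T:Morse}
Assume that $B(t)\geq0$ on $[a,b]$. The principal solution $Y_a$ of \eqref{H} is admissible if and only if $\ind F_\la(b)<\infty$ for some $\la\in\Rbb$. In this case
\[
 \Nab{Y_a}=\lim_{\la\to\infty}\ind F_\la(b).
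\]
\end{Theorem}

\begin{proof}
Put $\Gamma(t)v:=x_v(t)$. Since $\|\Gamma(t)-\Gamma(s)\|=O(|t-s|^{1/2})$, the operator $F_\la(t)$ is continuous in $t$. Fix $t$, and let $\chi$ be the characteristic function of $[a,t]$.

Given $v$ and $w\in H$, let $u$ solve $u'=Cx_v-A^*u$ with $u(t)=w-\la x_v(t)$. Integrating the derivative of $\ip{u}{x_h}$ over $[a,t]$ for arbitrary $h$, we find
\[
 F_\la(t)v-\Gamma^*(t)w=v-\chi B^{1/2}u.
\]
Therefore the solutions $v$ of $F_\la(t)v=f+\Gamma^*(t)w$ correspond bijectively, through $v=f+\chi B^{1/2}u$, to the solutions on $[a,t]$ of
\begin{equation}\label{E:BVP}
 x'=Ax+Bu+B^{1/2}f,\quad u'=Cx-A^*u,\quad x(a)=0,\quad u(t)+\la x(t)=w.
\end{equation}
The solutions of the homogeneous system with $x(a)=0$ are $Y_a(\cdot)c$, $c\in H$. This has two consequences. First, if $\la$ is regular for $Y_a(t)$, then \eqref{E:BVP} is uniquely solvable, so that
\begin{equation}\label{E:BS}
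 F_\la(t)\text{ is invertible},\qquad\Gamma(t)F_\la^{-1}(t)\Gamma^*(t)=G_\la(Y_a(t)).
\end{equation}
Second, for any $\la$ and $v=\chi B^{1/2}U_a(\cdot)c$, where $Y_a=(X_a;U_a)$, we have
\begin{equation}\label{E:pull}
 \ip{F_\la(t)v}{v}=\ip{(U_a(t)+\la X_a(t))c}{X_a(t)c}.
\end{equation}

Suppose that $\ind F_\la(b)<\infty$. If $v$ is supported in $[a,t]$, then $x_v$ solves $x'=Ax$ on $[t,b]$. Hence there is $\la'$, independent of $t$ and $v$, such that
\[
 \ip{F_\la(b)v}{v}\leq\ip{F_{\la'}(t)v}{v}.
\]
By \eqref{E:pull} we get $\nu_{\la'}(Y_a(t))\leq\ind F_\la(b)$ for all $t$. Thus $Y_a$ is admissible.

Conversely, let $Y_a$ be admissible. Suppose that $\la<\kappa$ are regular for $Y_a(t)$ and that $\nu_\la(Y_a(t))<\infty$. Put $d:=\kappa-\la$. We apply \eqref{E:Hay} in both ways to $\left(\begin{smallmatrix}F_\kappa&\Gamma^*\\\Gamma&d^{-1}I\end{smallmatrix}\right)$. By \eqref{E:BS} and Lemma~\ref{L:Schur}(i),
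\[
 \ind F_\la=\ind F_\kappa+\ind\big(d^{-1}I-G_\kappa(Y_a)\big)=\ind F_\kappa+\nu_\la(Y_a)-\nu_\kappa(Y_a).
\]
So the number $m(t):=\ind F_\la(t)-\nu_\la(Y_a(t))\in\Zbb\cup\{\infty\}$ is the same for all regular $\la$ with finite $\nu_\la(Y_a(t))$. We have $m(a)=0$, because $F_\la(a)=I$.

Take a reference system \eqref{E:scalar}. By \eqref{E:BS}, the number $\ind F_{\la_k}(t)$ is constant on $[t_k,t_{k+1}]$. Induction on $k$ shows that $m$ is finite and that $m(b)=\Nab{Y_a}$. Finally, $m(b)=\ind F_\la(b)$ for all large $\la$.
\end{proof}

\begin{Remark}
Let $B(t)\geq0$ be compact for all $t$. Then $\Gamma(t)\Gamma^*(t)$ and $X_a(t)$ are integrals of compact operators, hence compact. So $F_\la(b)-I$ is compact, and $Y_a$ is admissible for all $A$ and $C$. If $\dim H=\infty$, the Maslov index of \cite{BF} is undefined for the pair $(E,Y_a)$ on every subinterval of $[a,b]$.
\end{Remark}

\section{Comparison theorems for Lagrangian paths}\label{S:Sturm}

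We now extend \cite[Theorems~5.1 and~5.6]{ESS} and the statement about $\N$ in \cite[Theorem~5.8]{ESS}. In infinite dimension the existence of the oscillation numbers is itself a part of the comparison.

\begin{Theorem}[Comparison theorem]\label{T:compare}
Let $Y$ be admissible, let $\hY$ be a continuous Lagrangian path, and let $\hZ$ be associated with $\hY$. The following are equivalent.
\begin{itemize}
\item[(i)] $\mu(Y(t),\hY(t))<\infty$ for all $t\in[a,b]$.
\item[(ii)] The paths $\hY$ and $\hZ^{-1}Y$ are admissible, and $\mu(Y(t),\hY(t))<\infty$ for at least one $t\in[a,b]$.
\end{itemize}
In this case formula \eqref{E:compare} holds.
\end{Theorem}

\begin{proof}
Under (i), the path $\hY$ is admissible by \eqref{E:ineq}. So in both cases $Y$ and $\hY$ have a common window. As in the proof of Theorem~\ref{T:main}(i), they have a common reference system \eqref{E:scalar}. On $[t_k,t_{k+1}]$ put $G:=G_{\la_k}(Y)$, $\hG:=G_{\la_k}(\hY)$, and $T:=G-\hG$. By \eqref{E:key},
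\begin{equation}\label{E:local}
 \mu(Y(t),\hY(t))=\ind T(t)+\nu_{\la_k}(\hY(t))-\nu_{\la_k}(Y(t)),
\end{equation}
where the last two terms are finite. By \eqref{E:chart}, the operator
\[
 \hZ_k:=\mm{I&0\\-\la_kI&I}\mm{I&\hG\\0&I}
\]
is associated with $\hY$ on this interval, and $\hZ_k^{-1}Y$ equals $\tY_k:=(T;I)$ up to a right factor. By Theorem~\ref{T:invar}(i) we may replace $\hZ^{-1}Y$ by $\tY_k$ there. Note that $0$ is regular for $\tY_k$ and that $\nu_0(\tY_k)=\ind T$.

Assume (i). Then $\ind T(t)$ is finite by \eqref{E:local}, so $\La=0$ defines a reference path for $\tY_k$. Hence $\hZ^{-1}Y$ is admissible on each $[t_k,t_{k+1}]$, and thus on $[a,b]$. This gives (ii). Moreover, \eqref{E:N} and \eqref{E:local} yield
\[
 \mu(Y(t),\hY(t))\big|_{t_k}^{t_{k+1}}=-\N(\hZ^{-1}Y,[t_k,t_{k+1}])-\N(\hY,[t_k,t_{k+1}])+\N(Y,[t_k,t_{k+1}]).
\]
Summation over $k$ proves \eqref{E:compare}.

Assume (ii). Near each point of $[t_k,t_{k+1}]$ there is a constant $\La'$ that is regular for $\tY_k$ with finite $\nu_{\La'}(\tY_k)$. Lemma~\ref{L:const} with $\La=0$ shows that the finiteness of $\ind T(t)$ is a locally constant property. By \eqref{E:local}, the comparative index is either finite on all of $[t_k,t_{k+1}]$ or infinite on all of it. Neighbouring intervals share a point, so (i) follows.
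\end{proof}

\begin{Corollary}\label{C:triple}
Let $Y_1,Y_2,Y_3$ be continuous Lagrangian paths for which the three Maslov indices below are defined. Suppose that
\[
 \iota(t):=\mu\big(Z_{Y_1(t)}^{-1}Y_3(t),\,Z_{Y_1(t)}^{-1}Y_2(t)\big)
\]
is finite at one point. Then it is finite on $[a,b]$, and
\[
 \Masab{Y_1}{Y_3}-\Masab{Y_1}{Y_2}-\Masab{Y_2}{Y_3}=\iota(b)-\iota(a).
\]
\end{Corollary}

\begin{proof}
Use Theorem~\ref{T:compare} with $Y=Z_{Y_1}^{-1}Y_3$, $\hY=Z_{Y_1}^{-1}Y_2$, and $\hZ=Z_{Y_1}^{-1}Z_{Y_2}$.
\end{proof}

For constant $Y_2$ and $Y_3$ the third Maslov index vanishes. We then obtain an endpoint formula for the H\"ormander index, known in finite dimension from \cite{ZWZ,ESS2}.

Next let $\Phi(t)$ be a continuous symplectic operator, and let $\F(\Phi)$ be the set of paths $\Phi(\cdot)Y_0$ with a constant Lagrangian plane $Y_0$.

\begin{Theorem}[Separation theorem]\label{T:separ}
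Let $Y,\hY\in\F(\Phi)$ be admissible, and let $\mu(Y(\tau),\hY(\tau))<\infty$ for some $\tau$. Then this index is finite on $[a,b]$, and
\[
 \Nab{Y}-\Nab{\hY}=\mu(Y(b),\hY(b))-\mu(Y(a),\hY(a)).
\]
\end{Theorem}

\begin{proof}
Write $\hY=\Phi\hY_0$ and take $\hZ:=\Phi Z_{\hY_0}$. Then $\hZ^{-1}Y$ is constant. Its value is semibounded, by Theorem~\ref{T:compare} applied to the constant paths $Y(\tau)$ and $\hY(\tau)$. So $\hZ^{-1}Y$ is admissible and has oscillation number zero. Now Theorem~\ref{T:compare} applies to $Y$ and $\hY$.
\end{proof}

\begin{Theorem}\label{T:distrib}
Suppose that $Y_a=(X_a;U_a):=\Phi(\cdot)\Phi^{-1}(a)E$ is admissible. Then the oscillation numbers of the admissible paths in $\F(\Phi)$ are exactly the integers $\ell$ with
\[
 0\leq\ell-\Nab{Y_a}\leq\rank X_a(b),
\]
where the rank may be infinite.
\end{Theorem}

\begin{proof}
Let $Y\in\F(\Phi)$ be admissible. Since $\mu(Y(a),E)=0$, Theorem~\ref{T:separ} gives
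\[
 \Nab{Y}-\Nab{Y_a}=\ind(G-\hG),
\]
where $G:=G_\kappa(Y(b))\geq0$ and $\hG:=G_\kappa(Y_a(b))\geq0$ for large $\kappa$. This index is at most $\ind(-\hG)=\rank X_a(b)$.

Conversely, let $\ell$ be in the stated range. Choose an orthogonal projection $\Pi$ of rank $\ell-\Nab{Y_a}$ with range in $(\Ker\hG)^\perp$. Put $G:=\hG^{1/2}(I-\Pi)\hG^{1/2}\geq0$, and let $Y\in\F(\Phi)$ satisfy $Y(b)=(G;I-\kappa G)$. By \eqref{E:chart}, $Y(t)$ differs from $Y_a(t)(U_a(b)+\kappa X_a(b))^{-1}$ by an operator of finite rank. Hence $Y$ is admissible. Since $\ind(G-\hG)=\rank\Pi$, its oscillation number is $\ell$.
\end{proof}

Finally we weaken \eqref{S} at the interior points. We call a continuous path $Y$ \emph{weakly admissible} if $Y(a)$ and $Y(b)$ are semibounded and, for some $\delta$, the essential spectrum of $W_{Y(t)}$ misses $\A_\delta$ for all $t\in[a,b]$. Then $R_\eps Y$ is admissible for $0<\eps<\delta$, and every positive number less than $\delta-\eps$ is a window for it. Formula \eqref{E:rot}, applied to these rotated paths, shows that $\Nab{R_\eps Y}$ is constant for small $\eps>0$. We denote this constant by $\Nab{Y}$. For admissible paths this agrees with Definition~\ref{D:N}, again by \eqref{E:rot}. Definition~\ref{D:angles} applies without change.

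\begin{Theorem}\label{T:weak}
{\rm(i)} Formula \eqref{E:Lidskii} holds for every system of Lidskii angles of a weakly admissible path.

{\rm(ii)} Let $Y$, $\hY$, and $Z_{\hY}^{-1}Y$ be weakly admissible, and let $\mu(Y(a),\hY(a))<\infty$. Then $\mu(Y(b),\hY(b))<\infty$, and \eqref{E:compare} holds with $\hZ=Z_{\hY}$.
\end{Theorem}

\begin{proof}
(i) Apply Theorem~\ref{T:main} to $R_\eps Y$ and the angles $\varphi_j+\eps$. For small $\eps$ no $\varphi_j(a)$ or $\varphi_j(b)$ lies in $[-\eps,0)+2\pi\Zbb$. So the shift does not change $q_j(a)$ or $q_j(b)$.

(ii) We first claim that for semibounded planes $Y$ and $\hY$
\begin{equation}\label{E:limit}
 \mu(R_{2\eps}Y,R_\eps\hY)\to\mu(Y,\hY)\qquad\text{as }\eps\to0^+.
\end{equation}
Choose $\delta\in(0,\pi)$ such that the spectra of $W_Y$ and $W_{\hY}$ have arguments in $[0,2\pi-2\delta)$. Put $\kappa:=\cot(\delta/2)$ and let $0<2\eps<\delta$. Then $\kappa$ can be used in Definition~\ref{D:mu} for the rotated planes.

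The function $g$ in \eqref{E:G} increases for $\varphi\in[0,2\pi-\delta)$. Hence $G_\kappa(R_{2\eps}Y)\geq G_\kappa(R_\eps Y)$. Also by \eqref{E:G}, the operator $G_\kappa(R_\eps Y)-G_\kappa(R_\eps\hY)$ is a positive multiple of $G_{\kappa'}(Y)-G_{\kappa'}(\hY)$, where $\kappa':=\cot((\delta+\eps)/2)$. The latter operator has index $\mu(Y,\hY)$. Therefore $\mu(R_{2\eps}Y,R_\eps\hY)\leq\mu(Y,\hY)$. The lower semicontinuity of the index now gives \eqref{E:limit}.

For small $\eps$ the paths $R_{2\eps}Y$, $R_\eps\hY$, and
\[
 Z_{R_\eps\hY}^{-1}R_{2\eps}Y=R_\eps Z_{\hY}^{-1}Y
\]
are admissible. Their oscillation numbers are those of $Y$, $\hY$, and $Z_{\hY}^{-1}Y$. By \eqref{E:limit} the comparative index of the first two paths is finite at $a$. We apply Theorem~\ref{T:compare} to them and let $\eps\to0^+$, using \eqref{E:limit} at $a$ and $b$.
\end{proof}

For example, let $X(t)$ and $\hat X(t)$ be compact for all $t$. Then $W_{Y(t)}-I$ and $W_{\hY(t)}-I$ are compact, and Theorem~\ref{T:weak} needs assumptions only at the endpoints. Namely, \eqref{E:compare} holds as soon as $Y(a)$ and $Y(b)$ are semibounded and the two comparative indices in it are finite.

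\section{Optimality of the assumptions}\label{S:Examples}

In the first two examples we specify a path by the unitary operator $W(t)$ in \eqref{E:frame}.

\begin{Example}[The number $\la$ in \eqref{S} cannot depend on $t$]
Let $H=\Cbb e\oplus H_1\oplus H_2$ with separable infinite-dimensional $H_1$ and $H_2$. Let $\Pi$ be the orthogonal projection onto $\Cbb e\oplus H_1$. Fix unitary maps $V_1:H_1\to H_2$ and $V_2:H_2\to\Ran\Pi$. For $s\in[0,1]$ let $\Pi_s$ and $\Pi_{1+s}$ be the orthogonal projections onto
\[
 \{\cos(\tfrac{\pi s}{2})h+\sin(\tfrac{\pi s}{2})V_1h:h\in H_1\}\quad\text{and}\quad
 \{\cos(\tfrac{\pi s}{2})h+\sin(\tfrac{\pi s}{2})V_2h:h\in H_2\}.
\]
Then
\[
 W_s(t):=e^{it\Pi}e^{-it\Pi_s},\qquad s\in[0,2],\quad t\in[0,2\pi],
\]
is a homotopy of loops based at $I$. Each $W_s(t)$ is an orthogonal sum of copies of one $2\times2$ matrix and at most one scalar. So its spectrum is finite, and all the planes of the homotopy are semibounded.

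The loop $W_0(t)$ acts as $e^{it}$ on $e$ and as the identity on $e^\perp$. It is admissible with $\N=1$. The loop $W_2(t)\equiv I$ has $\N=0$. Hence $\N$ has no homotopy invariant extension to all continuous paths of semibounded planes. This is an instance of the Eilenberg swindle.
\end{Example}

\begin{Example}[Semiboundedness at the endpoints is needed]
Let $H=\ell^2(\Zbb)$ with the standard basis $(e_j)$, and let $\theta_j:=\pi+2\arctan j$. For $t\in[0,1]$ put
\[
 W(t)e_j:=e^{i\varphi_j(t)}e_j,\qquad\varphi_j(t):=(1-t)\theta_j+t\theta_{j+1}.
\]
Then $W(t)-I$ is compact, so the condition on the essential spectrum in Theorem~\ref{T:weak} holds. All the angles stay in $(0,2\pi)$, and the sum in \eqref{E:Lidskii} is $0$. On the other hand, for every $\eps\in(0,2\pi)$ exactly one $j$ satisfies $\theta_j<2\pi-\eps\leq\theta_{j+1}$. Therefore $\Mas(E,R_\eps Y,[0,1])=1$. So the Lidskii angles and the Maslov index give different values, although $X(t)$ is injective for all $t$.
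\end{Example}

\begin{Example}[A finite comparative index is needed, even for Fredholm pairs]
On $\ell^2(\Zbb)$ let $Q(t)e_j:=\arctan(j+t-\frac12)\,e_j$ for $t\in[0,1]$. The operators $Q(0)$ and $Q(1)$ are invertible and unitarily equivalent. Since the unitary group is connected, $Q$ extends to a loop on $[0,2]$ that is self-adjoint and invertible on $[1,2]$.

Put $Y:=(I;Q)$ and $\hY:=(I;0)$. Any two of $E$, $Y$, $\hY$ form a Fredholm pair, and $\N(Y,[0,2])=\N(\hY,[0,2])=0$. The path $Z_{\hY}^{-1}Y=(-Q;I)$ has on $[0,1]$ the Lidskii angles $-2\arctan\arctan(j+t-\frac12)$. Exactly one of them crosses $0$, and it does so downwards. On $[1,2]$ the upper block is invertible, so this part contributes nothing. Thus $\N(Z_{\hY}^{-1}Y,[0,2])=-1$.

Both paths are closed. Hence \eqref{E:compare} fails even if $\mu$ is replaced by any other real-valued function of two planes. In this example $\mu(Y(t),\hY(t))=\ind(-Q(t))=\infty$.
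\end{Example}

\section{Conclusions}\label{S:Concl}

We have shown that the Lidskii angle formula, the Maslov index formula, and the Sturmian comparison and separation theorems of \cite{ESS} need neither finite dimension nor a Fredholm condition. They rest on the one-sided condition \eqref{S} and on the finiteness of the comparative index. Condition \eqref{S} characterizes the paths for which Definition~\ref{D:N} applies. For principal solutions under the Legendre condition it is equivalent to the finiteness of the penalized Morse index.

Two questions are not treated here. One is the description of the jumps of $\N(Y,[a,t])$ for monotone paths. In $\Rbb^{2n}$ they are jumps of $\rank X(t)$ by \cite[Theorem~4.6]{ESS}, and a substitute for the rank is needed when $X(t)$ has nonclosed range. The other is the extension of the theory to noncompact intervals.

\end{document}
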